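\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{A Short Proof of Adaptive Optimality for Planar Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cai, Guntuboyina and Wei constructed an estimator of the support function of a planar convex set whose pointwise risk is within a constant factor of a local minimax benchmark at every set. We give a short, self-contained proof of their upper and lower bounds, for the same estimator and with explicit constants. The upper bound comes from conditioning on one Gaussian variable, and no probability of selecting a bandwidth has to be estimated. The geometry reduces to the monotonicity of the chord slopes of one convex function. Their risk bounds for estimating the whole set follow quickly.
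\end{abstract}

\section{Introduction}

This paper concerns the recovery of a compact, convex set $K\subset\R^2$ from noisy values of its support function
\[
h_K(\theta):=\max_{x\in K}\,x\cdot e(\theta),\qquad e(\theta):=(\cos\theta,\sin\theta).
\]
All sets are nonempty. The function $h_K$ is the restriction to the unit circle of $H_K(z):=\max_{x\in K}x\cdot z$, which is convex and positively homogeneous on $\R^2$; see \citet{Sch}. On the circle, convexity takes the form of a trigonometric inequality. We work instead on a line tangent to the circle, where $H_K$ is an ordinary convex function of one variable.

\subsection{The Problem and Its Background}

The unknown set is $K^*$, and the data are
\begin{equation}\label{model}
Y_i=h_{K^*}(\theta_i)+\xi_i,\qquad \theta_i=\frac{2\pi i}{n}-\pi,\qquad i=1,\dots,n,
\end{equation}
with independent $N(0,\sigma^2)$ errors $\xi_i$ and known $\sigma>0$. The model goes back to \citet{PW}. \citet{GKM} obtained the global rate $n^{-4/5}$ for least squares, and \citet{G} showed that this rate is minimax. \citet{B} surveys the area.

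For estimation at a point, \citet{CL} proposed to measure the difficulty at each parameter by its hardest two-point subproblem. In the model \eqref{model} this gives the benchmark
\begin{equation}\label{bench}
R_n(K^*,\theta):=\sup_M\,\inf_{\tilde h}\,\max\left\{\E_{K^*}\big(\tilde h-h_{K^*}(\theta)\big)^2,\ \E_M\big(\tilde h-h_M(\theta)\big)^2\right\},
\end{equation}
where $M$ runs over compact, convex sets and $\tilde h$ over estimators. The main theorem of \citet{CGW}, henceforth CGW, is the pair of inequalities
\begin{equation}\label{main}
\E_{K^*}\big(\hat h_i-h_{K^*}(\theta_i)\big)^2\le\frac{C\sigma^2}{k_*(i)+1},
\qquad
R_n(K^*,\theta_i)\ge\frac{c\,\sigma^2}{k_*(i)+1}.
\end{equation}
Here $\hat h_i$ is a local average with a data-driven bandwidth, $k_*(i)$ is an oracle bandwidth, and $c,C$ denote universal positive constants. These are their Theorems 3.1 and 3.2; we use the numbering of the 2015 preprint. From the first inequality they deduce that two set estimators are minimax and adapt to polytopes.

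The CGW proof of the upper bound estimates the probability of selecting each bandwidth, with separate arguments for three ranges of bandwidths. Their lower bound locates a critical angle by a limiting argument and compares it with $k_*(i)$ case by case. We know of no other proof of \eqref{main}.

\subsection{Contributions}

We prove \eqref{main} for every $n$, $\sigma$, $i$ and $K^*$, with $C=672$ and $c=1/288$. There are three simplifications.

\begin{enumerate}
\item The value $T$ of the selection criterion at any fixed bandwidth bounds both the estimated bias and the noise level at the selected bandwidth. Since $T$ is a function of one Gaussian variable, we can condition on that variable and sum a geometric series. The result is an oracle inequality that uses no growth property of the bias.

\item The bias bound in the criterion is a weighted average of chord slopes of one even convex function $g$. Every property of it that we need can be read off from this representation.

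\item In the lower bound we fix the size $\varepsilon$ of the perturbation first, and then solve $g(t)=\varepsilon$ for its width. This removes the critical angle and the accompanying case analysis.
\end{enumerate}

Several ingredients are inherited. The estimators and the oracle bandwidth are those of CGW. So is the idea of perturbing $K^*$ by adjoining the intersection point of two support lines, which is then combined with the two-point method of \citet{LC}. One-sided bias bounds that shrink geometrically with the bandwidth come from convex regression; see \citet{CL} and \citet[Lemma 1]{CLX}. Comparing a criterion at the selected bandwidth and at a fixed one is the usual first step towards an oracle inequality, as in \citet{GL}. No result of these papers is assumed in our proofs.

\subsection{Organization}

Section \ref{est} recalls the estimators, and Section \ref{res} states the theorems. Section \ref{egs} has examples and Section \ref{disc} compares the two proofs. The proof of \eqref{main} occupies Sections \ref{pgeo}--\ref{plow}, apart from two routine Gaussian facts proved in Appendix \ref{app}. Section \ref{pset} treats the set estimators.

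\section{Estimation Procedures}\label{est}

\subsection{The estimator of $h_{K^*}(\theta_i)$}

Fix $i$, read indices modulo $n$, and put $\phi_j:=2\pi j/n$. For integers $0\le k\le n/16$, let $s_k:=\sigma/\sqrt{k+1}$ and
\begin{align*}
\hat U_k&:=\frac1{k+1}\sum_{j=0}^k\frac{Y_{i+j}+Y_{i-j}}{2\cos\phi_j},\\
\hat\Delta_k&:=\frac1{k+1}\sum_{j=0}^k\left(\frac{Y_{i+2j}+Y_{i-2j}}2-\frac{\cos2\phi_j}{\cos\phi_j}\,\frac{Y_{i+j}+Y_{i-j}}2\right).
\end{align*}
Write $U_k$ and $\Delta_k$ for their means under $K^*$. We write $\Delta_k(\theta_i)$ when $i$ varies. Both statistics have variance at most $s_k^2$ (Lemma \ref{var}).

The candidate bandwidths form the set $\I:=\{0,1,2,4,8,\dots\}\cap[0,n/16]$. The estimator of CGW is $\hat h_i:=\hat U_{\hat k}$, where
\begin{equation}\label{khat}
\hat k\ \text{ minimizes }\ (\hat\Delta_k)_++2s_k\ \text{ over }k\in\I.
\end{equation}
Their oracle bandwidth is defined by the noiseless version of this rule:
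\begin{equation}\label{kstar}
k_*=k_*(i)\ \text{ minimizes }\ \Delta_k+2s_k\ \text{ over }k\in\I.
\end{equation}
Ties may be broken in any measurable way.

To describe the bias, rotate the coordinates so that $e(\theta_i)=(1,0)$. Write $H:=H_{K^*}$ in these coordinates and define
\[
g(t):=\frac{H(1,t)+H(1,-t)}2-H(1,0).
\]
This function is convex and even, with $g(0)=0$. It is therefore continuous, nonnegative, and nondecreasing on $[0,\infty)$.

\begin{lemma}\label{geo}
For $0\le k\le n/16$,
\begin{equation}\label{bias}
0\le U_k-h_{K^*}(\theta_i)\le\Delta_k\le g(\tan2\phi_k).
\end{equation}
Moreover, $\Delta_0=0$ and $\Delta_k/k$ is nondecreasing on $1\le k\le n/16$.
\end{lemma}

\subsection{The estimators of $K^*$}

For set estimation let $n\ge3$. Let $(\hat h_1^P,\dots,\hat h_n^P)$ be the Euclidean projection of $(\hat h_1,\dots,\hat h_n)$ onto the closed convex cone of all vectors $(h_K(\theta_1),\dots,h_K(\theta_n))$. The first set estimator of CGW is
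\[
\hat K:=\{x\in\R^2:\ x\cdot e(\theta_i)\le\hat h_i^P\text{ for every }i\}.
\]
For the second, put $\theta_{n+1}:=\theta_1+2\pi$ and interpolate on each arc $[\theta_i,\theta_{i+1}]$ by
\begin{equation}\label{interp}
\hat h'(\theta):=a\hat h_i+b\hat h_{i+1},\qquad
a=\frac{\sin(\theta_{i+1}-\theta)}{\sin(2\pi/n)},\quad b=\frac{\sin(\theta-\theta_i)}{\sin(2\pi/n)}.
\end{equation}
Then $\hat K'$ is the set whose support function is the $L^2$ projection of $\hat h'$ onto the closed convex cone of support functions.

\section{Main Results}\label{res}

\subsection{Accuracy of the Point Estimator}

The following two theorems hold for all $n\ge1$, all $i$ and every compact, convex $K^*$.

\begin{theorem}\label{upper}
The estimator $\hat h_i$ satisfies
\begin{equation}\label{oracle}
\E_{K^*}\big(\hat h_i-h_{K^*}(\theta_i)\big)^2\le42\,\min_{m\in\I}\,(\Delta_m+2s_m)^2\le\frac{672\,\sigma^2}{k_*(i)+1}.
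\end{equation}
\end{theorem}

\begin{theorem}\label{lower}
The benchmark \eqref{bench} satisfies
\[
R_n(K^*,\theta_i)\ge\frac{\sigma^2}{288\,(k_*(i)+1)}.
\]
\end{theorem}

Together they give \eqref{main}. In particular, the risk of $\hat h_i$ is at most a universal multiple of $R_n(K^*,\theta_i)$ at every $K^*$.

\subsection{Accuracy of the Set Estimators}

The two losses are
\[
L_f(K,M):=\frac1n\sum_{i=1}^n\big(h_K(\theta_i)-h_M(\theta_i)\big)^2,\qquad
L(K,M):=\int_{-\pi}^{\pi}\big(h_K(\theta)-h_M(\theta)\big)^2\,d\theta.
\]
Let $\ell_H(K,M):=\sup_\theta|h_K(\theta)-h_M(\theta)|$ be the Hausdorff distance, and let $v_P$ be the number of vertices of a polytope $P$. The next result combines Theorems 3.6, 3.7 and 3.8 of CGW.

\begin{theorem}\label{sets}
Suppose that $n\ge3$ and that $K^*$ lies in a ball of radius $R\ge0$. Put
\[
A:=\frac{\sigma^2}n+\left(\frac{\sigma^2\sqrt R}n\right)^{4/5},\qquad
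B:=\inf_{P:\,v_P\le n}\left[\frac{\sigma^2v_P}n\log\frac{en}{v_P}+\ell_H^2(K^*,P)\right].
\]
For a universal constant $C$,
\[
\E_{K^*}L_f(K^*,\hat K)\le C\min(A,B),\qquad
\E_{K^*}L(K^*,\hat K')\le C\left\{\min(A,B)+\frac{R^2}{n^2}\right\}.
\]
\end{theorem}

\begin{remark}
The condition $v_P\le n$ is implicit in CGW. Some such condition is necessary, because the logarithm is negative for $v_P>en$.
\end{remark}

\section{Examples}\label{egs}

By \eqref{oracle} and \eqref{kstar}, $\sigma^2/(k_*+1)$ has the same order as $\min_{k\in\I}(\Delta_k+2s_k)^2$. Lemma \ref{geo} and its proof place $\Delta_k$ between the average of $g(\tan\phi_0),\dots,g(\tan\phi_k)$ and $g(\tan2\phi_k)$. The rates found in Section 4 of CGW can thus be read from $g$. Below, $R,\sigma>0$ are fixed and $n$ is large.

\begin{example}[Point]
Here $H$ is linear, so $g=0$ and $\Delta_k=0$. The rate is $\sigma^2/n$.
\end{example}

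\begin{example}[Disc]
For a disc of radius $R$ we have $g(t)=R(\sqrt{1+t^2}-1)$. Hence $\Delta_k\asymp Rk^2/n^2$, and the rate is $(\sigma^2\sqrt R/n)^{4/5}$.
\end{example}

\begin{example}[Segment]
For a segment of length $2R$ perpendicular to $e(\theta_i)$ we have $g(t)=R|t|$. Hence $\Delta_k\asymp Rk/n$, and the rate is $(\sigma^2R/n)^{2/3}$.
\end{example}

\section{Discussion}\label{disc}

CGW charge the true bias bound $\Delta_k$ to the event $\{\hat k=k\}$. As $\Delta_k$ can be arbitrarily large, they must show that this event is correspondingly unlikely. We replace $\Delta_{\hat k}$ by $\hat\Delta_{\hat k}$, which the selection rule controls on every sample. What remains is centered noise, whose size does not depend on $K^*$. The proof of the oracle inequality accordingly uses only three facts: the statistics are jointly Gaussian, the bias of $\hat U_k$ is at most $\Delta_k$ in absolute value, and the variance bounds $s_k^2$ decrease geometrically along $\I$.

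The oracle inequality also shortens the analysis of the set estimators. Its right side is stable under Hausdorff perturbations of $K^*$, so the approximation lemma of CGW (their Lemma 6.1) is not needed. For the rate $n^{-4/5}$ we keep their idea of averaging $\Delta_k(\theta_i)$ over $i$, which is part of an argument they model on \citet{Z}. We apply it at a single bandwidth, in place of a summation by parts over all bandwidths.

\section{Proofs of the main results}\label{proofs}

We abbreviate $h:=h_{K^*}$, $\E:=\E_{K^*}$ and $s_*:=s_{k_*}$. For $k\in\I$ put $k^+:=\max(1,2k)$. This is the next element of $\I$, unless $k^+>n/16$. Since $3/2\le(k^++1)/(k+1)\le2$, consecutive elements of $\I$ satisfy
\begin{equation}\label{ratio}
\tfrac12s_k^2\le s_{k^+}^2\le\tfrac23s_k^2.
\end{equation}

\subsection{Proof of Lemma \ref{geo}, and a consequence}\label{pgeo}

By homogeneity, for $0\le\phi<\pi/2$,
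\[
\frac{h(\theta_i+\phi)+h(\theta_i-\phi)}{2\cos\phi}=h(\theta_i)+g(\tan\phi).
\]
So $U_k-h(\theta_i)$ is the average of $g(\tan\phi_j)$ over $0\le j\le k$, and $\Delta_k$ is the average of $\delta(\phi_j)$, where
\[
\delta(\phi):=\cos2\phi\,\big[g(\tan2\phi)-g(\tan\phi)\big].
\]
Clearly $\delta(0)=0$. For $0<\phi\le\pi/8$, the identity $\tan2\phi-\tan\phi=\tan\phi/\cos2\phi$ gives
\[
\delta(\phi)=\tan\phi\cdot\frac{g(\tan2\phi)-g(\tan\phi)}{\tan2\phi-\tan\phi}.
\]
The fraction is the slope of a chord of the convex function $g$. It is therefore nondecreasing in $\phi$, and at least the slope $g(\tan\phi)/\tan\phi$ of the chord over $[0,\tan\phi]$. Hence $0\le g(\tan\phi)\le\delta(\phi)\le g(\tan2\phi)$, the last inequality coming from the definition of $\delta$. Averaging gives \eqref{bias}.

Since $\tan\phi/\phi$ increases, $\delta(\phi_j)/j$ is nondecreasing in $j$. The number $2\Delta_k/k$ is the mean of the first $k$ terms of this sequence with weights $1,\dots,k$, so it is nondecreasing too. \qed

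\medskip
All that we need about $k_*$ comes from comparing it with its two neighbors.

\begin{lemma}\label{nbr}
We have $\Delta_{k_*}\le2s_*$. If $k_*^+\in\I$, then $\Delta_{k_*^+}\ge s_*/3$.
\end{lemma}

\begin{proof}
The first claim is trivial for $k_*=0$. Otherwise $k_*=k^+$ for some $k\in\I$. Then $\Delta_k\le\Delta_{k_*}/2$ by Lemma \ref{geo}, and $s_k\le\sqrt2s_*$ by \eqref{ratio}. Minimality gives $\Delta_{k_*}+2s_*\le\Delta_{k_*}/2+2\sqrt2s_*$, so $\Delta_{k_*}\le4(\sqrt2-1)s_*\le2s_*$. For the second claim, minimality and \eqref{ratio} give $\Delta_{k_*^+}\ge2(s_*-s_{k_*^+})\ge2(1-\sqrt{2/3})s_*\ge s_*/3$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}\label{pup}

The variables $\zeta_k:=\hat U_k-U_k$ and $\eta_k:=\hat\Delta_k-\Delta_k$ are linear combinations of the errors, with variances at most $s_k^2$. Fix $m\in\I$ and put
\[
r:=\Delta_m+2s_m,\qquad T:=(\hat\Delta_m)_++2s_m.
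\]
Write $\eta_m=\tau Z$, where $0\le\tau\le s_m$ and $Z\sim N(0,1)$ is a linear combination of the errors (take $Z=\xi_1/\sigma$ if $\eta_m=0$). Then $T$ is a function of $Z$, and
\begin{equation}\label{T}
T^2\le r^2\big(1+|Z|/2\big)^2\le\tfrac54r^2(1+Z^2).
\end{equation}

The rule \eqref{khat} guarantees that $\hat\Delta_{\hat k}\le T$ and $2s_{\hat k}\le T$. By \eqref{bias} and the first of these inequalities,
\[
|\hat h_i-h(\theta_i)|\le\Delta_{\hat k}+|\zeta_{\hat k}|\le T+|\eta_{\hat k}|+|\zeta_{\hat k}|.
\]
By the second,
\begin{equation}\label{path}
\big(\hat h_i-h(\theta_i)\big)^2\le3T^2+3\sum_{k\in\I:\ s_k\le T/2}\big(\eta_k^2+\zeta_k^2\big).
\end{equation}

Now condition on $Z$, which fixes the range of summation. If $W$ is $\eta_k$ or $\zeta_k$, then $W=\beta Z+W'$ with $W'$ centered and independent of $Z$, and $\beta^2+\var W'\le s_k^2$. Thus $\E[W^2\mid Z]\le s_k^2(1+Z^2)$. By \eqref{ratio}, the sum of $s_k^2$ over the range in \eqref{path} is at most $3(T/2)^2$. Therefore
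\[
\E\big[(\hat h_i-h(\theta_i))^2\mid Z\big]\le3T^2+\tfrac92T^2(1+Z^2).
\]
Insert \eqref{T} and use $\E(1+Z^2)=2$ and $\E(1+Z^2)^2=6$. The risk is at most $\frac54(6+27)r^2\le42r^2$, which is the first inequality in \eqref{oracle}. For $m=k_*$, Lemma \ref{nbr} gives $r\le4s_*$, and the second follows. \qed

\subsection{Proof of Theorem \ref{lower}}\label{plow}

Put $\varepsilon:=s_*/6$ and $k:=k_*^+\le2(k_*+1)$. We construct a compact, convex set $M$ with
\begin{equation}\label{goal}
h_M(\theta_i)=h(\theta_i)+\varepsilon,\qquad
\sum_{j=1}^n\big(h_M(\theta_j)-h(\theta_j)\big)^2\le16k\varepsilon^2.
\end{equation}
Since $16k\varepsilon^2\le\sigma^2$, the two-point bound (Lemma \ref{lecam}) then gives $R_n(K^*,\theta_i)\ge\varepsilon^2/8=s_*^2/288$, as required.

If $k>n/16$, the translate $M:=K^*+\varepsilon e(\theta_i)$ satisfies \eqref{goal}.

Otherwise $k\in\I$, and Lemmas \ref{geo} and \ref{nbr} give $g(\tan2\phi_k)\ge\Delta_k>\varepsilon$. By continuity, $g(t)=\varepsilon$ for some $0<t<\tan2\phi_k$. In the rotated coordinates, let $p$ be the point with $p\cdot(1,\pm t)=H(1,\pm t)$, and let $M$ be the convex hull of $K^*\cup\{p\}$. Then
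\[
H_M-H=D_+,\qquad\text{where } D(z):=p\cdot z-H(z).
\]
The function $D$ is concave and positively homogeneous, with $D(1,\pm t)=0$ and $D(1,0)=g(t)=\varepsilon$. The last equality is the first part of \eqref{goal}.

The convex set $\{D>0\}$ contains $(1,0)$ and misses the two closed rays through $(1,\pm t)$. So it lies in the open sector $\{|z_2|<tz_1\}$, which contains fewer than $4k$ design directions because $\arctan t<\phi_{2k}$. For $|y|\le t$, concavity gives $D(1,-y)\ge0$ and $D(1,y)+D(1,-y)\le2\varepsilon$. Hence $D(1,y)\le2\varepsilon$, and by homogeneity $D\le2\varepsilon$ at every unit vector in the sector. The sum in \eqref{goal} is thus at most $4k(2\varepsilon)^2$. \qed

\subsection{Proof of Theorem \ref{sets}}\label{pset}

Let $\rho:=n^{-1}\sum_i\E(\hat h_i-h(\theta_i))^2$. We bound both risks in terms of $\rho$, and then show that $\rho\le CA$ and $\rho\le CB$. For $0\le x\le\infty$, let $m(x)$ be the largest element of $\I$ not exceeding $x$. Maximality gives
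\begin{equation}\label{round}
2\big(m(x)+1\big)\ge m(x)^+>\min(x,n/16).
\end{equation}

\paragraph{Reduction to $\rho$.}
Any set with support values $\hat h_i^P$ is contained in $\hat K$, so $h_{\hat K}(\theta_i)=\hat h_i^P$. Projection onto a closed convex set does not increase the distance to a point of that set. Hence $\E L_f(K^*,\hat K)\le\rho$, and likewise $L(K^*,\hat K')\le\int_{-\pi}^\pi(\hat h'-h)^2$.

Let $\theta\in[\theta_i,\theta_{i+1}]$, and choose $z\in K^*$ with $z\cdot e(\theta)=h(\theta)$. For $j=i,i+1$,
\[
0\le h(\theta_j)-z\cdot e(\theta_j)\le\max_{y\in K^*}\,(y-z)\cdot\big(e(\theta_j)-e(\theta)\big)\le4\pi R/n.
\]
The weights in \eqref{interp} satisfy $0\le a,b\le2$ and $ae(\theta_i)+be(\theta_{i+1})=e(\theta)$. It follows that
\[
|\hat h'(\theta)-h(\theta)|\le2|\hat h_i-h(\theta_i)|+2|\hat h_{i+1}-h(\theta_{i+1})|+16\pi R/n.
\]
Squaring and integrating, we get $\E L(K^*,\hat K')\le C(\rho+R^2/n^2)$.

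\paragraph{The bound $\rho\le CA$.}
For every $m\in\I$ and every $i$,
\begin{equation}\label{linear}
s_{k_*(i)}^2\le s_m^2+3\sqrt2\,s_m\Delta_m(\theta_i).
\end{equation}
This is clear if $m\le k_*$. Otherwise $k:=k_*^+\le m$, and Lemma \ref{nbr} and \eqref{ratio} give $s_*^2\le3\sqrt2\,s_k\Delta_k$. The product $s_k\Delta_k=(ks_k)(\Delta_k/k)$ is nondecreasing in $k$, so \eqref{linear} follows.

The average $\bar h$ of the $h(\theta_i)$ is at most $R$, because $\sum_ie(\theta_i)=0$. Also $0\le1-\cos2\phi/\cos\phi\le2\phi^2$ on $[0,\pi/8]$. By periodicity,
\[
\frac1n\sum_{i=1}^n\Delta_m(\theta_i)=\frac{\bar h}{m+1}\sum_{j=0}^m\left(1-\frac{\cos2\phi_j}{\cos\phi_j}\right)\le\frac{8\pi^2Rm^2}{n^2}.
\]
Theorem \ref{upper} and \eqref{linear} now give $\rho\le C\{\sigma^2/(m+1)+\sigma Rm^{3/2}/n^2\}$. Take $m=m(x)$ with $x=(\sigma n^2/R)^{2/5}$, where $x=\infty$ if $R=0$. By \eqref{round}, $\rho\le C(\sigma^2/n+\sigma^2/x)=CA$.

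\paragraph{The bound $\rho\le CB$.}
Let $P$ have $v\le n$ vertices. There are $v$ angles that cut the circle into arcs, on each of which $h_P(\theta)=z\cdot e(\theta)$ for a fixed vertex $z$. Let $d_i\le n/2$ be the circular distance from $\theta_i$ to the nearest of these angles, in units of $2\pi/n$. Put $m_i:=m(d_i/2)$. By \eqref{round}, $17(m_i+1)\ge1+d_i$.

All the angles entering $\Delta_{m_i}(\theta_i)$ lie in one closed arc, so this quantity would vanish if $K^*$ were replaced by $P$. It is a linear combination of values of $h$ whose coefficients have absolute sum at most $2$. Hence $\Delta_{m_i}(\theta_i)\le2\ell_H(K^*,P)$, and the first inequality in \eqref{oracle} yields
\[
\rho\le C\left\{\ell_H^2(K^*,P)+\frac{\sigma^2}n\sum_{i=1}^n\frac1{1+d_i}\right\}.
\]
At most $v(2d+1)$ indices have $d_i\le d$, so the $l$th smallest of the numbers $1+d_i$ is at least $\max(1,l/(2v))$. The last sum is therefore at most $2\sum_{l=1}^n\min(1,v/l)\le2v\log(en/v)$. Taking the infimum over $P$ finishes the proof. \qed

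\begin{thebibliography}{99}

\bibitem[Brunel(2018)]{B}
Brunel, V.-E. (2018). Methods for estimation of convex sets. \emph{Statistical Science} 33, 615--632.

\bibitem[Cai, Guntuboyina and Wei(2015)]{CGW}
Cai, T.~T., A.~Guntuboyina, and Y.~Wei (2015). Adaptive estimation of planar convex sets. arXiv:1508.03744. Journal version: \emph{Annals of Statistics} 46 (2018), 1018--1049.

\bibitem[Cai and Low(2015)]{CL}
Cai, T.~T. and M.~G. Low (2015). A framework for estimation of convex functions. \emph{Statistica Sinica} 25, 423--456.

\bibitem[Cai, Low and Xia(2013)]{CLX}
Cai, T.~T., M.~G. Low, and Y.~Xia (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Annals of Statistics} 41, 722--750.

\bibitem[Gardner, Kiderlen and Milanfar(2006)]{GKM}
Gardner, R.~J., M.~Kiderlen, and P.~Milanfar (2006). Convergence of algorithms for reconstructing convex bodies and directional measures. \emph{Annals of Statistics} 34, 1331--1374.

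\bibitem[Goldenshluger and Lepski(2011)]{GL}
Goldenshluger, A. and O.~Lepski (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Annals of Statistics} 39, 1608--1632.

\bibitem[Guntuboyina(2012)]{G}
Guntuboyina, A. (2012). Optimal rates of convergence for convex set estimation from support functions. \emph{Annals of Statistics} 40, 385--411.

\bibitem[Le~Cam(1986)]{LC}
Le~Cam, L. (1986). \emph{Asymptotic Methods in Statistical Decision Theory}. Springer.

\bibitem[Prince and Willsky(1990)]{PW}
Prince, J.~L. and A.~S. Willsky (1990). Reconstructing convex sets from support line measurements. \emph{IEEE Transactions on Pattern Analysis and Machine Intelligence} 12, 377--389.

\bibitem[Schneider(1993)]{Sch}
Schneider, R. (1993). \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press.

\bibitem[Zhang(2002)]{Z}
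Zhang, C.-H. (2002). Risk bounds in isotonic regression. \emph{Annals of Statistics} 30, 528--555.

\end{thebibliography}

\appendix
\section{Two technical lemmas}\label{app}

The first lemma is contained in Lemma A.3 of CGW, and the second is Le~Cam's two-point bound. We prove both for completeness.

\begin{lemma}\label{var}
For $0\le k\le n/16$, both $\hat U_k$ and $\hat\Delta_k$ have variance at most $s_k^2$.
\end{lemma}

\begin{proof}
The variable $(k+1)\hat U_k$ is a sum of $k+1$ independent terms. Each has variance at most $\sigma^2$, since $2\cos^2\phi_j\ge1$. In $(k+1)\hat\Delta_k$ the term $j=0$ vanishes. The rest is a linear combination of the $4k$ distinct observations $Y_{i+l}$ with $1\le|l|\le2k$. Each coefficient is a difference of two numbers in $[0,1/2]$, so the variance is at most $k\sigma^2$.
\end{proof}

\begin{lemma}\label{lecam}
Suppose that $h_M(\theta_i)-h_{K^*}(\theta_i)=\varepsilon$ and $\sum_j(h_M(\theta_j)-h_{K^*}(\theta_j))^2\le\sigma^2$. Then every estimator of the support function at $\theta_i$ has risk at least $\varepsilon^2/8$ at $K^*$ or at $M$.
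\end{lemma}

\begin{proof}
Let $f_0,f_1$ be the densities of the data under $K^*$ and $M$. They are Gaussian with covariance $\sigma^2I$, and their means are at most $\sigma$ apart. Hence $\int\min(f_0,f_1)\ge2\Phi(-1/2)>1/2$, where $\Phi$ is the standard normal distribution function. Every estimator $\tilde h$ satisfies
\[
\big(\tilde h-h_{K^*}(\theta_i)\big)^2+\big(\tilde h-h_M(\theta_i)\big)^2\ge\varepsilon^2/2.
\]
Integrating against $\min(f_0,f_1)$ shows that the two risks add up to at least $\varepsilon^2/4$.
\end{proof}

\end{document}
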